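\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\m}{\mathfrak m}
\newcommand{\M}{\mathfrak M}
\newcommand{\T}{\mathbb T}
\newcommand{\THH}{\mathit{THH}}
\newcommand{\HH}{\mathit{HH}}
\newcommand{\TC}{\mathit{TC}}
\DeclareMathOperator{\can}{can}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Tor}{Tor}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}
\title{$K$-theory of one-dimensional rings\\ via a basis of differential forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Morrow's theorem that the pro Mayer--Vietoris sequence for the normalisation of a one-dimensional semi-local ring of equal characteristic breaks into short exact sequences. The main step works for every field $k$: a basis of the exact differential forms of $k[t]$ splits the positive weight part of $\THH(k[t])$ into shifted copies of one elementary object. The proof needs neither de Rham--Witt complexes nor the calculation of the $K$-groups of truncated polynomial rings.
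\end{abstract}

\section*{Introduction}
Let $A$ be a reduced, Noetherian, semi-local ring of dimension one whose normalisation $B=\tilde A$ is finite over $A$, and write $\m\subset A$ and $\M\subset B$ for the Jacobson radicals. Pro-excision provides a long exact sequence of pro abelian groups
\[\cdots\to K_n(A)\to\{K_n(A/\m^r)\}_r\oplus K_n(B)\to\{K_n(B/\M^r)\}_r\to\cdots\tag{pro-MV}\]
and an analogous sequence relative to $\m$ and $\M$. This paper gives a new proof of the following theorem of M.~Morrow.

\begin{theorem}[Morrow {\cite[Thms.~0.1, 2.7, 2.9]{Mo}}]\label{main}
Suppose that $A$ contains a field. Then the sequence
\[0\to K_n(A,\m)\to\{K_n(A/\m^r,\m/\m^r)\}_r\oplus K_n(B,\M)\to\{K_n(B/\M^r,\M/\M^r)\}_r\to0\]
is exact for every $n\ge0$. Suppose in addition that $K_n(B)\to K_n(B/\M)$ is onto for every $n\ge0$, as happens when $B\to B/\M$ splits. Then the sequence
\[0\to K_n(A)\to\{K_n(A/\m^r)\}_r\oplus K_n(B)\to\{K_n(B/\M^r)\}_r\to0\]
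is also exact for every $n\ge0$.
\end{theorem}

For $K_2$ of rings essentially of finite type over a field of characteristic zero, the result goes back to A.~Krishna \cite{Kr}. In general $B/\M^r$ is a product of rings $k[t]/(t^r)$, and the difficulty is to find generators of $\{K_n(k[t]/(t^r),(t))\}_r$ which lift to $B$. Here $k$ is an arbitrary field, possibly imperfect.

Morrow shows that symbols generate. In characteristic $p$ he uses L.~Hesselholt and I.~Madsen's calculation of these groups by big de Rham--Witt forms \cite{HM01}, Hesselholt's calculation of the transition maps \cite{H08}, and the comparison of de Rham--Witt forms with symbols \cite{Bl,Il}. In characteristic zero he gives a separate argument with Adams operations and the Nesterenko--Suslin theorem. More general results on symbols are now available \cite{Mo19}, \cite[\S5]{CMM}; they rest on logarithmic de Rham--Witt sheaves and the Geisser--Levine theorem. One can also pass from truncated polynomial rings to $TR(k)$ \cite{BS,McC}, but $TR(k)$ must then be computed, and this is done by de Rham--Witt forms \cite{H96}. The work closest in method to ours is that of M.~Speirs \cite{Sp}, who simplified the Hesselholt--Madsen calculation for perfect $k$.

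We replace these calculations by a splitting. Let $F$ be the prime field of $k$. Let $E$ be the part of $\THH(F[y])$ in which the exponent of $y$ is one of $1,p,p^2,\dots$, or is $1$ in characteristic zero. The following is made precise in theorem \ref{splitting}.

\begin{theorem}\label{intro_splitting}
The positive weight part of $\THH(k[t])$ is, as a cyclotomic spectrum, a direct sum of suspensions $\Sigma^jE$. Each summand is embedded by a substitution $y\mapsto at^w$, followed by multiplication by the traces of $j$ units of $k[t^{\pm1}]$.
\end{theorem}

These maps are cyclotomic by construction. That their sum is an equivalence can be tested on differential forms, where it amounts to choosing a basis of a vector space. The contribution of $E$ to pro $K$-theory is concentrated in degree one (proposition \ref{prime}). It follows that $\{K_n(k[t]/(t^r),(t))\}_r$, for $n\ge2$, is generated by products of classes in $K_2$ with units of $k$. Both kinds of factor lift to $B$ for classical reasons.

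The deep inputs to this argument are the Goodwillie--McCarthy theorem and B\"okstedt periodicity for $\mathbb F_p$, on which the earlier proofs also depend. The only facts used about $k$ itself are the Hochschild--Kostant--Rosenberg and Cartier isomorphisms.

Several of the steps are borrowed. Section \ref{sec_excision} is a special case of M.~Land and G.~Tamme's proof of pro-excision \cite{LT}. The weight estimate of lemma \ref{truncation} is standard; compare \cite[Lem.~2.4]{Mo} and \cite[\S4]{McC}. Proposition \ref{prime} is a weak form of Hesselholt and Madsen's calculation of $TR(\mathbb F_p)$ \cite{HM97}, and we prove it by the method of \cite{NS,Sp}. The basis of lemma \ref{basis} is adapted to the iterated Cartier filtration of \cite{Il}. Finally, the model for theorem \ref{intro_splitting} is the decomposition of $\THH$ of a polynomial algebra by monomials, as used in \cite{H96}. Our contribution is the splitting over an arbitrary field, for which we know no earlier source, and its use in place of de Rham--Witt theory.

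\subsection*{Notation and conventions}
Rings are commutative, apart from the $\mathbb E_1$-ring spectra of section \ref{sec_excision}. We use non-connective $K$-theory, which does not change any absolute or relative group in degrees $\ge0$. A tower $\{G_r\}_r$ is zero as a pro abelian group if for each $r$ some transition map $G_s\to G_r$ vanishes.

The letters $A,B,\m,\M$ keep the meaning given above. Our assertions about them are compatible with finite products and are trivial for a field. We therefore discard the factors of $A$ which are fields, so that no maximal ideal of $A$ is a minimal prime.

\section{Pro-excision for the normalisation}\label{sec_excision}
In this section we construct (pro-MV); here $A$ need not contain a field. The starting point is the following general description of the failure of excision.

\begin{theorem}[Land--Tamme {\cite[Main Theorem]{LT}}]\label{LT}
Let $R\to R'$ be a ring map which carries an ideal $I$ isomorphically onto an ideal of $R'$. Then $R/I\otimes_R^{\mathbb L}R'$ is the underlying spectrum of a natural $\mathbb E_1$-ring $C$. The canonical maps $R/I\to C$ and $R'\to C\to R'/I$ are ring maps, and $K(R,I)\to\fib(K(R')\to K(C))$ is an equivalence.
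\end{theorem}

\begin{lemma}\label{postnikov}
Let $\{C_r\}_r$ be a tower of connective $\mathbb E_1$-rings with $\{\pi_iC_r\}_r=0$ for all $i>0$. Then $\{K_n(C_r)\}_r\to\{K_n(\pi_0C_r)\}_r$ is an isomorphism for all $n$.
\end{lemma}
\begin{proof}
For $i>0$, the map $\tau_{\le i}C_r\to\tau_{\le i-1}C_r$ is naturally a base change of the zero section
\[\tau_{\le i-1}C_r\to\tau_{\le i-1}C_r\oplus\Sigma^{i+1}\pi_iC_r\]
of a trivial square-zero extension \cite[\S7.4.1]{HA}. By hypothesis these zero sections form an equivalence of pro $\mathbb E_1$-rings. Hence $\{\tau_{\le i}C_r\}_r\simeq\{\pi_0C_r\}_r$ for each $i\ge0$. Now use the standard fact that $K_n(C)=K_n(\tau_{\le i}C)$ for connective $C$ and $i\ge\max(n,0)$ (see \cite[\S2]{LT}).
\end{proof}

\begin{proposition}\label{MV}
The map $\{K_n(A,\m^r)\}_r\to\{K_n(B,\M^r)\}_r$ is an isomorphism for all $n$. Consequently there is a long exact sequence {\rm(pro-MV)}, and likewise relative to $\m$ and $\M$.
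\end{proposition}
\begin{proof}
By prime avoidance $\m$ contains a non-zero-divisor. Multiplying it by a common denominator for $B$, we obtain $f\in\m$ which is a non-zero-divisor in $A$ and $B$ and satisfies $fB\subseteq A$. Put $I_r=f^rB$, so that
\[I_{r+1}\subseteq f^rA\subseteq I_r.\]
Since $A/fA$ and $B/fB$ are Artinian, the chain $(I_r)$ is intertwined with $(\m^r)$ in $A$ and with $(\M^r)$ in $B$.

Let $C_r$ be the ring which theorem \ref{LT} attaches to $A\to B$ and $I_r$. Then $\pi_0C_r=B/I_r$. For $i>0$ the map $\pi_iC_{r+1}\to\pi_iC_r$ factors through $\Tor_i^A(A/f^rA,B)=0$. Lemma \ref{postnikov} and theorem \ref{LT} therefore give $\{K_n(A,I_r)\}_r\cong\{K_n(B,I_r)\}_r$, which is the first claim.

The spectrum $K(A,\m^r)$ is the fibre both of $K(A)\to K(A/\m^r)$ and of $K(A,\m)\to K(A/\m^r,\m/\m^r)$, and similarly for $B$. In each case we obtain a map of long exact sequences of pro abelian groups in which every third arrow is an isomorphism. Splicing gives the two Mayer--Vietoris sequences.
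\end{proof}

\section{Lifting classes in equal characteristic}
Section \ref{sec_weights} states the results we quote and reduces the problem from $k[t]/(t^r)$ to $k[t]$. Section \ref{sec_prime} treats $E$, section \ref{sec_splitting} proves the splitting, and section \ref{sec_main} deduces theorem \ref{main}.

Fix a field $k$ of characteristic $p\ge0$, with prime field $F$. Put $P=\{1,p,p^2,\dots\}$ if $p>0$, and $P=\{1\}$ if $p=0$. We write $R_r=k[t]/(t^r)$ and $L=k[t^{\pm1}]$, graded with $t$ in weight one. Differential forms and Hochschild homology are taken over $F$, and $\T$ is the circle group.

\subsection{Trace methods and weights}\label{sec_weights}
Let $Y$ be a connective spectrum with $\T$-action whose homotopy groups are $F$-vector spaces. There is a fibre sequence
\[\Sigma Y_{h\T}\to Y^{h\T}\xrightarrow{\can}Y^{t\T}.\]
If $p>0$, then $Y^{h\T}$ is $p$-complete and each homotopy group of $Y_{h\T}$ is killed by a power of $p$. So $Y^{t\T}$ is $p$-complete, and it is identified with $(Y^{tC_p})^{h\T}$ by \cite[Lem.~II.4.2]{NS}. A cyclotomic Frobenius $Y\to Y^{tC_p}$ thus induces $\varphi:Y^{h\T}\to Y^{t\T}$. If $p=0$, then by a cyclotomic spectrum we simply mean a spectrum with $\T$-action, and we put $\varphi=0$.

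\begin{theorem}[Goodwillie \cite{G85,G86}, McCarthy \cite{Mc}; in this form, \cite{NS}]\label{trace}
Let $I$ be a nilpotent ideal of an $F$-algebra $R$, and let $Y=\THH(R,I)$. The trace gives a natural equivalence
\[K(R,I)\simeq\fib(\can-\varphi:Y^{h\T}\to Y^{t\T}).\]
\end{theorem}

For $p=0$ this combines $K(R,I)\simeq HC^-(R,I)$ with $HP(R,I)=0$. The trace is multiplicative \cite{BGT}. It sends a unit $b\in K_1(R)$ to a map of cyclotomic spectra $\Sigma\mathbb S\to\THH(R)$, whose class in $\HH_1(R)=\Omega^1_R$ is $\dlog b=db/b$ \cite[\S8.4]{Lo}.

\begin{theorem}[B\"okstedt; see {\cite[\S IV.4, especially Cor.~IV.4.13]{NS}}]\label{bokstedt}
Let $p>0$. Then $\pi_*\THH(\mathbb F_p)=\mathbb F_p[u]$ with $|u|=2$. The class $u$ has a lift to $\pi_2\THH(\mathbb F_p)^{h\T}$ whose image under $\can$ is divisible by $p$. The Frobenius identifies $\THH(\mathbb F_p)$ with the connective cover of $\THH(\mathbb F_p)^{tC_p}$.
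\end{theorem}

A \emph{graded cyclotomic spectrum} $X$ is a family $(X_w)_{w\in\mathbb Z}$ of spectra with $\T$-action, together with equivariant maps $X_w\to X_{pw}^{tC_p}$ if $p>0$. Sums and suspensions are formed weight by weight. For a graded ring $R$, the total weight in the cyclic bar construction makes $\THH(R)$ a commutative algebra in graded cyclotomic spectra; see \cite[\S3, App.~A]{AMMN}.

For polynomial and Laurent polynomial rings this structure is explicit \cite[\S IV.3]{NS}. If $\Pi$ is $\mathbb N$ or $\mathbb Z$, then $\THH(k[\Pi])=\THH(k)\otimes B^{\rm cy}(\Pi)_+$, and the weights index the components of $B^{\rm cy}(\Pi)$. One has
\begin{equation}\label{circle}
\THH(k[t])_w\simeq\THH(L)_w\simeq\THH(k)\otimes(\T/C_w)_+\qquad(w>0).
\end{equation}
The Frobenius is induced by that of $\THH(k)$ and by the $p$-th root homeomorphism $\T/C_w\to\T/C_{pw}$.

Let $X$ be a graded cyclotomic spectrum whose pieces are connective, with homotopy groups which are $F$-vector spaces. For $s\ge1$ put
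\[\TC^{<s}(X)=\fib\Big(\can-\varphi:\bigoplus_{0<w<s}X_w^{h\T}\to\bigoplus_{0<w<s}X_w^{t\T}\Big),\]
where the components of $\varphi$ landing in weights $\ge s$ are omitted. We abbreviate $\TC^{<s}(\THH(R))$ to $\TC^{<s}(R)$. Since $\varphi$ raises weights, these spectra form a tower with fibre sequences
\begin{equation}\label{layers}
\Sigma(X_s)_{h\T}\to\TC^{<s+1}(X)\to\TC^{<s}(X).
\end{equation}
Induction on $s$ gives three properties:
\begin{itemize}
\item $\TC^{<s}$ commutes with suspensions and arbitrary direct sums;
\item $\pi_m\TC^{<s}(X)=0$ for $m\le0$;
\item if $p>0$, then each $\pi_m\TC^{<s}(X)$ is killed by a power of $p$.
\end{itemize}

\begin{lemma}\label{truncation}
Let $r,s\ge1$ and $n\ge0$.
\begin{enumerate}
\item The map $\TC^{<s}(k[t])\to\TC^{<s}(R_s)$ is an equivalence.
\item The trace induces natural maps $K_m(R_r,(t))\to\pi_m\TC^{<s}(R_r)$. They are isomorphisms if $m\le n$ and $s\ge(n+1)r$.
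\end{enumerate}
\end{lemma}
\begin{proof}
(i): The cyclic bar constructions of $k[t]$ and $R_s$ agree in weights $<s$.

(ii): Let $Y=\THH(R_r,(t))=\bigoplus_{w>0}Y_w$. In simplicial degree $i$, the cyclic bar construction of $R_r$ has only weights $<(i+1)r$. Hence $Y_w$ is $(n+1)$-connective for $w\ge(n+1)r$. In particular the connectivity of $Y_w$ tends to infinity, so $Y$, $Y_{h\T}$, $Y^{h\T}$ and $Y^{t\T}$ are the products of their weight pieces. Theorem \ref{trace} now gives $K(R_r,(t))\simeq\operatorname{holim}_s\TC^{<s}(R_r)$. By \eqref{layers}, the homotopy groups of this tower in degrees $\le n+1$ are constant for $s\ge(n+1)r$.
\end{proof}

\subsection{The prime field}\label{sec_prime}
For $w\ge1$, grade $F[y]$ by giving $y$ weight $w$. Let $E(w)$ be the part of $\THH(F[y])$ in the weights $qw$ with $q\in P$. It is a graded cyclotomic spectrum, and by \eqref{circle} its piece of weight $qw$ is
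\[E_q=\THH(F)\otimes(\T/C_q)_+.\]

\begin{proposition}\label{prime}
If $m\ne1$, then $\{\pi_m\TC^{<s}(E(w))\}_s=0$.
\end{proposition}
\begin{proof}
We may assume that $m\ge2$ and $s>w$. The action on $E_1$ is induced from the trivial group, so $E_1^{t\T}=0$ and $(E_1)_{h\T}=\THH(F)$. If $p=0$, then $\TC^{<s}(E(w))=\Sigma\mathbb Q$ and we are done. Suppose that $p>0$. We make two observations, valid for all $m\ge2$ and $q\in P$.

(a) \emph{The map $\varphi:\pi_mE_q^{h\T}\to\pi_mE_{pq}^{t\T}$ is bijective.} The group $C_p$ acts trivially on the finite complex $\T/C_{pq}$, so $E_{pq}^{tC_p}=\THH(F)^{tC_p}\otimes(\T/C_{pq})_+$. By theorem \ref{bokstedt}, the cofibre of $E_q\to E_{pq}^{tC_p}$ therefore has homotopy only in degrees $\le0$. The same is then true of its homotopy fixed points.

(b) \emph{The map $\can:\pi_mE_q^{h\T}\to\pi_mE_q^{t\T}$ takes values in the multiples of $p$.} The lift of $u$ defines an equivariant map $\Sigma^2E_q\to E_q$. Its cofibre $F\otimes(\T/C_q)_+$ has homotopy only in degrees $\le1$, and so do the homotopy fixed points of the cofibre. Thus every element of $\pi_mE_q^{h\T}$ has the form $ux$, and $\can(ux)=\can(u)\can(x)$ is divisible by $p$.

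Let $Q$ be the largest element of $P$ with $Qw<s$. By (a) and the vanishing of $E_1^{t\T}$, the restricted map
\[\can-\varphi:\bigoplus_{q<Q}\pi_mE_q^{h\T}\to\bigoplus_{q\le Q}\pi_mE_q^{t\T}\]
is triangular with bijective diagonal entries $-\varphi$, and so it is bijective. Using this in degrees $m$ and $m+1$, we find that projection to the last factor is an isomorphism
\[\pi_m\TC^{<s}(E(w))\cong\pi_mE_Q^{h\T}.\]
The transition map from level $ps$ to level $s$ becomes $\varphi^{-1}\can:\pi_mE_{pQ}^{h\T}\to\pi_mE_Q^{h\T}$. By (b) it takes values in the multiples of $p$. Hence the transition map from level $p^Ns$ takes values in $p^N\pi_m\TC^{<s}(E(w))$, which is zero for large $N$.
\end{proof}

\subsection{Arbitrary fields}\label{sec_splitting}
As $F$ is perfect, generic smoothness shows that $k$ is a filtered union of smooth $F$-algebras, and hence so is $L$. Two classical theorems on smooth algebras therefore apply to $L$. The first is the Hochschild--Kostant--Rosenberg isomorphism of graded rings $\Omega^*_L\cong\HH_*(L)$ \cite[Thm.~3.4.4]{Lo}. The second, for $p>0$, is the Cartier isomorphism of graded rings \cite[Thm.~7.2]{Ka}
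\[C^{-1}:\Omega^*_L\xrightarrow{\ \cong\ }H^*(\Omega^*_L),\qquad f\mapsto f^p,\quad\dlog b\mapsto\dlog b.\]

Write $\Omega(w)$ for the weight $w$ part of the de Rham complex $\Omega^*_L$, where $w>0$. Since $C^{-1}$ multiplies weights by $p$, it identifies $H^*(\Omega(w))$ with $\Omega(w/p)$ if $p\mid w$, and it shows that $\Omega(w)$ is acyclic if $p\nmid w$. When $p=0$ every $\Omega(w)$ is acyclic, because contraction with $t\,\partial/\partial t$ is a null-homotopy of multiplication by $w$.

The $F$-vector space $\Omega(w)$ is spanned by the forms $f\omega$ with
\begin{equation}\label{monomials}
f\in k^\times t^w,\qquad\omega=\dlog b_1\wedge\cdots\wedge\dlog b_j,
\end{equation}
where $j\ge0$, $b_1\in k^\times\cup\{t\}$ and $b_2,\dots,b_j\in k^\times$. From these, choose a family $(f_\alpha\omega_\alpha)_\alpha$ whose differentials form an $F$-basis of $\bigoplus_{w>0}d\Omega(w)$. For each $\alpha$ fix an expression \eqref{monomials}, and let $w_\alpha$ and $j_\alpha$ be its weight and degree.

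\begin{lemma}\label{basis}
As $\alpha$ and $q\in P$ vary, the forms
\[f_\alpha^q\,\omega_\alpha\qquad\text{and}\qquad f_\alpha^q\dlog f_\alpha\wedge\omega_\alpha\]
constitute an $F$-basis of $\bigoplus_{w>0}\Omega(w)$.
\end{lemma}
\begin{proof}
We consider the listed forms of weight $w$, by induction on $w$. Take first those with $q=1$. The forms $f_\alpha\dlog f_\alpha\wedge\omega_\alpha=d(f_\alpha\omega_\alpha)$ are by choice a basis of the exact forms. Hence the forms $f_\alpha\omega_\alpha$ give a basis of $\Omega(w)$ modulo closed forms.

The forms with $q>1$ are closed, so it remains to show that they give a basis of $H^*(\Omega(w))$. If $p=0$ or $p\nmid w$, there are no such forms and the cohomology vanishes. Otherwise their classes are precisely the images under $C^{-1}$ of all the listed forms of weight $w/p$. Those are a basis of $\Omega(w/p)$ by induction.
\end{proof}

Let $b\in k^\times\cup\{t\}$. Project the trace of $b$ to the cyclotomic summand $\THH(L)_0$ of $\THH(L)$. Multiplication by the resulting class is a map of graded cyclotomic spectra
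\[\mu_b:\Sigma\THH(L)\to\THH(L).\]
Its underlying map is $\THH(F)$-linear. Since $\dlog b$ has weight zero, the induced map on Hochschild homology is multiplication by $\dlog b$.

For each $\alpha$, with $\omega_\alpha=\dlog b_1\wedge\cdots\wedge\dlog b_j$, let $\Phi_\alpha$ be the composite
\[\Sigma^jE(w_\alpha)\to\Sigma^j\THH(F[y])\xrightarrow{\ y\mapsto f_\alpha\ }\Sigma^j\THH(L)\xrightarrow{\ \mu_{b_j}\circ\cdots\circ\mu_{b_1}\ }\THH(L).\]

\begin{theorem}\label{splitting}
The map of graded cyclotomic spectra
\[(\Phi_\alpha)_\alpha:\bigoplus_\alpha\Sigma^{j_\alpha}E(w_\alpha)\to\THH(L)\]
is an equivalence in every positive weight.
\end{theorem}
\begin{proof}
We may forget the $\T$-action and the Frobenius. In each weight we then have a map of connective $\THH(F)$-modules. Since $\pi_0\THH(F)=F$, the functor $-\otimes_{\THH(F)}F$ preserves the lowest non-zero homotopy group of a connective module. Applying this to the cofibre, we see that it suffices to check the claim after this base change.

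The base change turns $\THH(R)$ into $\HH(R)$. In particular it turns $E_q$ into the part of $\HH(F[y])$ whose homotopy has basis $y^q$, $y^{q-1}dy$. Up to sign, $\Phi_\alpha$ sends these two elements to $f_\alpha^q\omega_\alpha$ and $f_\alpha^q\dlog f_\alpha\wedge\omega_\alpha$ in $\HH_*(L)=\Omega^*_L$. Now apply lemma \ref{basis}.
\end{proof}

\begin{corollary}\label{generators}
Let $n\ge2$ and $r\ge1$. For $S\gg r$, every element in the image of $K_n(R_S,(t))\to K_n(R_r,(t))$ is a sum of products
\[\xi\cdot\{c_1,\dots,c_{n-2}\},\qquad\xi\in K_2(R_r,(t)),\quad c_i\in k^\times.\]
\end{corollary}
\begin{proof}
Put $s=(n+1)r$. For $m\le n$, lemma \ref{truncation}(ii) gives maps
\[\rho:\pi_m\TC^{<s}(k[t])\to\pi_m\TC^{<s}(R_r)\cong K_m(R_r,(t)).\]
By lemma \ref{truncation}(i) and naturality, for $S\ge s$ the map in the statement factors as
\[K_n(R_S,(t))\to\pi_n\TC^{<S}(k[t])\xrightarrow{(\ast)}\pi_n\TC^{<s}(k[t])\xrightarrow{\ \rho\ }K_n(R_r,(t)).\]
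By \eqref{circle} we may replace $k[t]$ by $L$ here. Theorem \ref{splitting} then identifies $(\ast)$ with the direct sum over $\alpha$ of the maps
\[\pi_{n-j_\alpha}\TC^{<S}(E(w_\alpha))\to\pi_{n-j_\alpha}\TC^{<s}(E(w_\alpha)).\]
The target vanishes unless $w_\alpha<s$ and $j_\alpha<n$, which leaves finitely many pairs $(w_\alpha,j_\alpha)$. So by proposition \ref{prime}, for all large $S$, these maps vanish for every $\alpha$ with $j_\alpha\ne n-1$.

Every element in the image of $(\ast)$ is then a sum of elements $\mu_{b_{n-1}}\cdots\mu_{b_1}(x)$, with $x\in\pi_1\TC^{<s}(L)$ and $b_2,\dots,b_{n-1}\in k^\times$. For $b\in k^\times$, the operator $\mu_b$ is multiplication by the trace of $b\in K_1(k)$. As the trace is multiplicative, $\rho$ carries this operator to multiplication by $b$, up to sign. Therefore
\[\rho\big(\mu_{b_{n-1}}\cdots\mu_{b_1}(x)\big)=\pm\,\xi\cdot\{b_2,\dots,b_{n-1}\},\qquad\xi=\rho(\mu_{b_1}x)\in K_2(R_r,(t)).\qedhere\]
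\end{proof}

\subsection{The short exact sequences}\label{sec_main}
We return to the ring $A$, which is now assumed to contain a field.

\begin{corollary}\label{lifting}
The map $K_n(B,\M)\to\{K_n(B/\M^r,\M/\M^r)\}_r$ is surjective for all $n\ge0$.
\end{corollary}
\begin{proof}
If $J$ is an ideal in the Jacobson radical of a ring $R$, then $K_0(R,J)=0$ and $K_1(R,J)=1+J$ \cite[\S\S II.2, III.2]{We}. This settles $n=0$ and $n=1$. It also shows that the last arrow in the exact sequence
\[K_2(B,\M)\to K_2(B/\M^r,\M/\M^r)\to K_1(B,\M^r)\to K_1(B,\M)\]
is injective. So the first arrow is surjective for every $r$, which settles $n=2$.

Let $n>2$. The completions of $B$ at its finitely many maximal ideals are complete discrete valuation rings containing a field. Cohen's theorem therefore gives isomorphisms $B/\M^r\cong\prod_ik_i[t]/(t^r)$, compatible as $r$ varies. Fix $r$ and apply corollary \ref{generators} to each field $k_i$. For large $S$, the image of $K_n(B/\M^S,\M/\M^S)$ in $K_n(B/\M^r,\M/\M^r)$ then consists of sums of products
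\[\xi\cdot\{c_1,\dots,c_{n-2}\},\qquad\xi\in K_2(B/\M^r,\M/\M^r),\quad c_1,\dots,c_{n-2}\in(B/\M^r)^\times.\]
We have just seen that $\xi$ lifts to $K_2(B,\M)$. The units lift to $B^\times$, because $\M$ is the Jacobson radical. The product of these lifts is a preimage in $K_n(B,\M)$. Hence the tower of cokernels is zero as a pro abelian group.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
By corollary \ref{lifting}, the boundary maps out of degrees $n\ge0$ vanish in the relative sequence of proposition \ref{MV}. This gives the first short exact sequence.

For the second it suffices, in the same way, to show that $K_n(B)\to\{K_n(B/\M^r)\}_r$ is surjective. Given $r$, use corollary \ref{lifting} to choose $S$ such that every class in $K_n(B/\M^S,\M/\M^S)$ lifts to $K_n(B,\M)$ after reduction modulo $\M^r$. Let $x\in K_n(B/\M^S)$. By hypothesis some $x'\in K_n(B)$ has the same image as $x$ in $K_n(B/\M)$. Then $x-x'$ comes from $K_n(B/\M^S,\M/\M^S)$, so its image in $K_n(B/\M^r)$ lifts to $K_n(B)$. Hence so does the image of $x$.
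\end{proof}

\end{document}
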